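\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title{A short proof of the continuity of measurable cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\inv}{^{-1}}
\newcommand{\maps}[1]{\overset{#1}{\longrightarrow}}
\newcommand{\Set}[2]{\big\{ {#1}\;\big|\; {#2} \big\}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
Let $G\times X\maps\psi H$ be a cocycle of a Polish group action, taking values
in a Polish group and depending continuously on the point of $X$. By a theorem
of Rosendal, a weak measurability assumption, in the sense of either Baire
category or Haar measure, makes $\psi$ jointly continuous. We prove the full
theorem by one short argument, common to category and measure, that applies the
Pettis or Steinhaus--Weil theorem to a single set.
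\end{abstract}

\maketitle

\section{Introduction}
This note gives a short proof of an automatic continuity theorem for cocycles
due to C.~Rosendal \cite{rosendal}. Throughout, $G\curvearrowright X$ is a
\emph{Polish group action}, meaning that $G$ is a Polish group, $X$ is a Polish
space and $(g,x)\mapsto gx$ is jointly continuous. A \emph{cocycle} into a group
$H$ is a function $G\times X\maps\psi H$ satisfying
\begin{equation}\label{eq:cocycle}
\psi(fg,x)=\psi(f,gx)\cdot\psi(g,x)\qquad (f,g\in G,\ x\in X).
\end{equation}
For example, when $X$ is a point, the cocycles are just the homomorphisms
$G\to H$. We write $\psi_g=\psi(g,\,\cdot\,)$ and $\psi_x=\psi(\,\cdot\,,x)$ for
the sections of $\psi$. A map is \emph{Baire measurable} if preimages of open
sets have the Baire property. Measurability with respect to a measure always
refers to its completion.

It is classical that Baire measurable and Haar measurable homomorphisms of
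Polish groups are continuous (see the survey \cite{autom}). T.~Meyerovitch and
O.~N.~Solan \cite[Theorem 1.6]{meyerovitch} carried the Haar measurable case
over to cocycles. They showed that, for $G$, $X$ and $H$ all locally compact,
$\psi$ is continuous once every $\psi_g$ is continuous and every $\psi_x$ is
Haar measurable. The theorem we prove is Rosendal's generalisation
\cite[Theorem 1.1]{rosendal}, from which he deduced, among other things, the
continuity of Baire measurable polynomial maps between Polish groups.

\begin{thm}[Rosendal]\label{thm:main}
Consider a Polish group action $G\curvearrowright X$, a Polish group $H$ and a
cocycle $G\times X\maps\psi H$ such that $\psi_g$ is continuous for every
$g\in G$. Any one of the following conditions implies that $\psi$ is jointly
continuous.
\begin{enumerate}
\item The map $\psi$ is Baire measurable.
\item The points $x$ for which $\psi_x$ is Baire measurable are dense in $X$.
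\item The group $G$ is locally compact, and the points $x$ for which $\psi_x$ is
Haar measurable are dense in $X$.
\item The group $G$ is locally compact, and $\psi$ is
$\lambda\times\mu$-measurable, where $\lambda$ is a Haar measure on $G$ and
$\mu$ is some $\sigma$-finite Borel measure on $X$ of full support.
\end{enumerate}
\end{thm}

Both earlier proofs factor an element of $G$ into two elements of large sets and
apply \eqref{eq:cocycle}. Meyerovitch and Solan write $g=ab\inv$, which leads to
the values of $\psi$ at the points $b\inv y$, for $y$ near a given $x$. These
points move with $b$, and they are controlled by compactness arguments and the
separability of spaces $C(K,H)$. Rosendal uses products $ab$ and handles the
moving point $bx$ by a nested choice of two large sets. This gives a point of
continuity of each $\psi_x$. He then passes to separate continuity, obtains
points of joint continuity from a theorem on separately continuous maps
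\cite[Theorem 8.51]{kechris}, and spreads them over $G\times X$.

Our observation is that the moving point disappears if one writes $g=a\inv b$
instead. Indeed, \eqref{eq:cocycle} then reads
\[
\psi(g,y)=\psi(a,gy)\inv\cdot\psi(b,y),
\]
and, for $(g,y)$ near $(1,x)$, both $y$ and $gy$ are near $x$, \emph{wherever
$a$ and $b$ lie in $G$}. So all we need is one large set of $a\in G$ whose
sections $\psi_a$ map a common neighbourhood of $x$ into a common small set, and
the pigeonhole principle provides it. Joint continuity comes out directly. There
is no need to show that the remaining sections $\psi_x$ are measurable, to pass
through separate continuity, or to use any compactness.

The other ingredients are borrowed. The plan of proving continuity at the points
$(1,x)$ by a Steinhaus type theorem and then translating is that of
\cite{meyerovitch}, and is modelled on the classical proof for homomorphisms.
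Checking measurability on a countable dense set of points is a device of both
\cite{meyerovitch} and \cite{rosendal}, and the reduction of (1) and (4) to (2)
and (3) is the one in \cite{rosendal}. Steinhaus' theorem is used in a similar
spirit to make pointwise limits uniform in the theory of regular variation (see
\cite{bingham}).

\section{Measurable cocycles and quotient sets}
Cases (2) and (3) rest on the following classical fact, which the earlier proofs
also use.

\begin{lem}[Pettis; Steinhaus--Weil]\label{lem:steinhaus}
Let $A$ be a subset of a Polish group $G$. Assume either that $A$ is nonmeagre
and has the Baire property, or that $G$ is locally compact and $A$ is Haar
measurable and non-null. Then $A\inv A$ is a neighbourhood of $1$.
\end{lem}

For category, see \cite{pettis} or \cite[Theorem 9.9]{kechris}. For measure, see
\cite[Theorem 2.3]{autom}; the versions for $AA\inv$ and $A\inv A$ are
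equivalent, since inversion preserves Haar measurable sets and null sets.

\begin{proof}[Proof of Theorem \ref{thm:main} (2) and (3)]
In case (2), ``measurable'' refers to the Baire property and ``small'' means
meagre. In case (3), these words mean Haar measurable and null. Either way, $G$
is not a countable union of small sets. As subsets of $X$ are separable, there
is a countable dense set $D\subseteq X$ with $\psi_z$ measurable for all
$z\in D$.

Fix $x\in X$ and an identity neighbourhood $V\subseteq H$, and choose a closed
identity neighbourhood $W\subseteq H$ with $W\inv W\subseteq V$. Let $U$ range
over a countable basis of open neighbourhoods of $x$, let $h$ range over a
countable dense subset of $H$, and put
\[
A_{U,h}=\Set{a\in G}{\psi_a[U]\subseteq hW}
=\bigcap_{z\in U\cap D}\psi_z\inv(hW).
\]
The second equality holds because each $\psi_a$ is continuous, $hW$ is closed
and $U\cap D$ is dense in $U$. It shows that $A_{U,h}$ is measurable. Moreover,
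these countably many sets cover $G$: given $a\in G$, density gives an $h$ with
$\psi_a(x)\in h\cdot\operatorname{int}W$, and continuity of $\psi_a$ then gives
a $U$ with $\psi_a[U]\subseteq hW$.

Hence some $A=A_{U,h}$ is not small. By Lemma \ref{lem:steinhaus} and the
continuity of the action, the conditions
\[
g\in A\inv A,\qquad y\in U,\qquad gy\in U
\]
hold for all $(g,y)$ in a neighbourhood of $(1,x)$. For such a pair, pick
$a\in A$ with $ag\in A$. Then, by \eqref{eq:cocycle},
\[
\psi(g,y)=\psi(a,gy)\inv\cdot\psi(ag,y)\;\in\;(hW)\inv hW=W\inv W\subseteq V.
\]
As $V$ was arbitrary, $\psi(g,y)\to1$ when $(g,y)\to(1,x)$. So, for any
$f\in G$, continuity of $\psi_f$ and of the action gives
\[
\psi(fg,y)=\psi_f(gy)\cdot\psi(g,y)\longrightarrow\psi(f,x)
\qquad\text{when }(g,y)\to(1,x).
\]
This says that $\psi$ is continuous at the arbitrary point $(f,x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1) and (4)]
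For $B\subseteq G\times X$, write $B^x=\Set{g\in G}{(g,x)\in B}$. If $B$ has the
Baire property, then so does $B^x$ for comeagre many $x$, by the
Kuratowski--Ulam theorem \cite[Theorem 8.41]{kechris}. If $B$ is
$\lambda\times\mu$-measurable, then $B^x$ is $\lambda$-measurable for
$\mu$-almost every $x$, by Fubini's theorem for $\sigma$-finite measures
\cite[Theorem 2.39]{folland}. Apply this to the sets $B=\psi\inv(O)$, where $O$
runs through a countable basis of $H$, noting that $B^x=\psi_x\inv(O)$. In case
(1), we find that $\psi_x$ is Baire measurable for a comeagre set of $x$, and in
case (4) that $\psi_x$ is Haar measurable for a $\mu$-conull set of $x$. These
sets are dense, by the Baire category theorem and by full support respectively.
Thus (1) implies (2), and (4) implies (3).
\end{proof}

\begin{rem}
The proof of (2) and (3) uses no metric on $X$ or $H$. It applies as written to
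a continuous action of a Polish group on any second countable space $X$ and to
cocycles into any separable topological group $H$.
\end{rem}

\begin{thebibliography}{9}

\bibitem{bingham}
N.~H.~Bingham and A.~J.~Ostaszewski, \emph{The Steinhaus theorem and regular
variation: de Bruijn and after}, Indag. Math. (N.S.) \textbf{24} (2013), no.~4,
679--692.

\bibitem{folland}
G.~B.~Folland, \emph{Real analysis: modern techniques and their applications},
2nd ed., Wiley, New York, 1999.

\bibitem{kechris}
A.~S.~Kechris, \emph{Classical descriptive set theory}, Graduate Texts in
Mathematics, vol.~156, Springer-Verlag, New York, 1995.

\bibitem{meyerovitch}
T.~Meyerovitch and O.~N.~Solan, \emph{Automatic continuity of polynomial maps
and cocycles}, arXiv:2306.15979.

\bibitem{pettis}
B.~J.~Pettis, \emph{On continuity and openness of homomorphisms in topological
groups}, Ann. of Math. (2) \textbf{52} (1950), 293--308.

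\bibitem{autom}
C.~Rosendal, \emph{Automatic continuity of group homomorphisms}, Bull. Symbolic
Logic \textbf{15} (2009), no.~2, 184--214.

\bibitem{rosendal}
C.~Rosendal, \emph{Continuity of measurable cocycles}, arXiv:2502.01581.

\end{thebibliography}
\end{document}
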